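\documentclass[a4paper,leqno,12pt]{article}

\usepackage{amssymb,amsfonts,amsmath}

\def\proclaim #1. #2\par{\medbreak\indent{\bf#1.\enspace}
{\sl#2}\par\medbreak}

\begin{document}

\title{Cohomology at a cusp and polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yoshida's calculation of critical $L$-values of Hilbert modular forms over
a real quadratic field rests on a theorem which determines the first and
second cohomology groups of the stabilizer of a cusp. We will give a short
proof of this theorem by embedding the coefficient module in a polynomial
ring. The proof uses neither spectral sequences nor Lie algebra cohomology,
and it treats all degrees at once.
\end{abstract}

\bigskip

In [Y], Yoshida carried over to real quadratic fields the cohomological
method by which Shimura [Sh] had found ratios of critical $L$-values.
The $L$-values occur there as components of a $2$-cocycle, and one has to
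know that they can be recovered from its cohomology class. This is
guaranteed by a theorem on the cohomology of the stabilizer of the cusp
$\infty$. Our aim is to derive that theorem from two elementary facts:
every polynomial is a difference, and every polynomial is a derivative.

Let us state the result. Let $F$ be a real quadratic field with fundamental
unit $\epsilon >1$, and let $l_1$, $l_2$ be nonnegative integers of the same
parity. We write $\rho _l$ for the $l$-th symmetric power of the standard
representation of ${\rm SL}(2, \mathbf C)$. The group
$\Gamma ={\rm PSL}(2, \mathcal O_F)$ acts on
$V=\mathbf C^{l_1+1}\otimes \mathbf C^{l_2+1}$ by
$\gamma \mapsto \rho _{l_1}(\gamma )\otimes \rho _{l_2}(\gamma ')$. Put
\begin{equation}
P=\left\{ \begin{pmatrix} u & v \\ 0 & u^{-1} \end{pmatrix} \bigg|
\ u \in \mathcal O_F^{\times}, \ v \in \mathcal O_F \right\} /\{ \pm 1_2 \} .
\tag{1}
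\end{equation}

\proclaim Theorem. For $0 \leq q \leq 3$, we have
$$
\dim H^q(P,V)=
\begin{cases}
1 \qquad {\rm if} \quad l_1=l_2 \ {\rm and} \ N(\epsilon )^{l_1}=1, \\
0 \qquad {\rm otherwise}.
\end{cases}
$$
For $q \geq 4$, we have $H^q(P,V)=0$.
\par

\noindent The cases $q=1$, $2$ form the theorem of the introduction of [Y]
(Theorems 3.7 and 3.9 there; we follow the numbering of the arXiv version).

The idea is already visible in one variable. Let $W$ be the space of
polynomials in $z$ of degree at most $l$, and let $\tau$ be the translation
$z \mapsto z+1$. The operator $\tau -1$ fails to be surjective on $W$ only
because of the bound on the degree; on $\mathbf C[z]$ it is surjective and
its kernel is $\mathbf C$. The bound is expressed by the exact sequence
\begin{equation}
0 \longrightarrow W \longrightarrow \mathbf C[z]
\xrightarrow{\ (d/dz)^{l+1}\ } \mathbf C[z] \longrightarrow 0.
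\tag{2}
\end{equation}
Hence the cohomology of $\langle \tau \rangle$ with values in $W$ comes from
the constants in the two copies of $\mathbf C[z]$. In two variables, (2) is
replaced by a sequence of $P$-modules made of four copies of
$\mathbf C[z_1, z_2]$. The unit $\epsilon$ multiplies the constants in each
copy by a number of the form $\epsilon ^{m_1}(\epsilon ')^{m_2}$, and it only
remains to see which of these four numbers are equal to $1$.

We know of two earlier proofs. Both first determine $H^q(U,V)$, where $U$ is
the group of translations in $P$, together with the action of the units on
it, and then apply a spectral sequence. Yoshida does so by explicit
calculations with tensors and with a free group. The Theorem is also a case of
Harder's description of the boundary cohomology ([Ha], \S2; see also
M\"uller-Stach--Sheng--Ye--Zuo [MSYZ], \S6), where one uses the theorems of
van Est [E] and Kostant [Ko]. Our proof dispenses with both steps.

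The ingredients of our proof are classical. The operator in (2) is that of
Bol [Bo]. Its two variable version (2.4) is the dual
Bernstein--Gelfand--Gelfand resolution [BGG] for ${\rm SL}(2)^2$, which is a
familiar tool for Hilbert modular varieties (cf. Dimitrov [D]). That a
lattice has no higher cohomology with values in the polynomial ring is also
well known (cf. Kasuya [Ka] for far more general results). We will prove
what we need of these facts. Our contribution is only the observation that,
when they are applied to $P$ itself, they give the Theorem at once.

\medskip

Section 1 recalls two textbook facts on group cohomology, and section 2
contains the whole proof of the Theorem. The remaining sections are
complements. In section 3, we will deduce the consequence for $L$-values.
In section 4, we will show that the same proof works for totally real
fields of higher degree. In section 5, we will compare the three proofs.

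\bigskip

{\bf Notation.} We write $\mathcal O_F$ for the ring of integers of $F$.
When $F \subset \mathbf R$ is quadratic, a prime denotes the conjugation
over $\mathbf Q$, and $N(a)=aa'$. Groups act on the left, and $M^G$ is the
module of $G$-invariants of $M$. Cohomology groups of negative degree are
understood to be $0$.

\bigskip

\centerline{\S1. Preparations}

\medskip

If $G=\langle g \rangle$ is infinite cyclic and $M$ is a $G$-module, then
\begin{equation}
H^0(G,M)={\rm Ker}(g-1), \qquad H^1(G,M)\cong M/(g-1)M,
\tag{1.1}
\end{equation}
and the higher cohomology groups vanish. This is read off from the free
resolution $0 \to \mathbf Z[G] \xrightarrow{g-1} \mathbf Z[G] \to \mathbf Z \to 0$.
Apart from this and the long exact sequence, we need only the following
lemma (cf. Serre [Se], Chapter VII, \S6). We recall its proof.

\proclaim Lemma 1.1. Let $K$ be a normal subgroup of a group $G$ and let $M$
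be a $G$-module such that $H^q(K,M)=0$ for all $q>0$. Then the inflation map
$H^q(G/K, M^K) \longrightarrow H^q(G,M)$ is bijective for all $q$.
\par
{\bf Proof.} The case $q=0$ is trivial. Embed $M$ in an injective $G$-module
$I$ and put $L=I/M$. Then $I$ is injective over $K$, and $I^K$ is injective
over $G/K$. By the hypothesis, $0 \to M^K \to I^K \to L^K \to 0$ is exact
and $L$ again satisfies the hypothesis. Now compare the long exact
sequences. For $q=1$, both groups are the cokernel of $I^G \to L^G$.
For $q \geq 2$, the map is identified with the inflation map for $L$ in
degree $q-1$, and we conclude by induction. \hfill$\square$

\bigskip

\centerline{\S2. Cohomology of $P$ via polynomial rings}

\medskip

{\bf 2.1.} For integers $m_1 \equiv m_2 \bmod 2$, possibly negative, let
$A(m_1, m_2)$ be the space $\mathbf C[z_1, z_2]$ on which
$p=\begin{pmatrix} u & v \\ 0 & u^{-1} \end{pmatrix} \in P$ acts by
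\begin{equation}
(p\varphi )(z_1, z_2)=u^{m_1}(u')^{m_2}\,
\varphi (p^{-1}z_1, (p')^{-1}z_2).
\tag{2.1}
\end{equation}
Here $p^{-1}z=u^{-2}z-u^{-1}v$ is the usual fractional linear action.

The representation $\rho _l$ is given by $\rho _l(g)[w]^l=[gw]^l$, where
$[w]^l={}^t(a^l, a^{l-1}b, \ldots , b^l)$ for $w={}^t(a,b)$. We identify
$\mathbf C^{l+1}$ with the polynomials of degree at most $l$ by the linear
map $[w]^l \mapsto (a-bz)^l$. Then $[pw]^l$ corresponds to
$$
(ua+vb-u^{-1}bz)^l=u^l(a-b\cdot p^{-1}z)^l.
$$
Therefore, as a $P$-module,
\begin{equation}
V=\{ \varphi \in A(l_1, l_2) \mid
\deg _{z_1}\varphi \leq l_1, \ \deg _{z_2}\varphi \leq l_2 \} .
\tag{2.2}
\end{equation}

\proclaim Lemma 2.1. The space $H^q(P, A(m_1, m_2))$ is one dimensional if
$q \in \{ 0, 1 \}$, $m_1=m_2$ and $N(\epsilon )^{m_1}=1$; it is $0$ in all
other cases. Each of its classes is represented by a cocycle whose values
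are constant polynomials.
\par
{\bf Proof.} Put $A=A(m_1, m_2)$ and write
$\mathcal O_F=\mathbf Z+\mathbf Z\omega$. Let $U$ be the normal subgroup of
$P$ defined by $u=1$. It is free abelian on the elements $\tau$ and $\eta$
given by $v=1$ and $v=\omega$. Since $\omega \neq \omega '$, we can introduce
new variables by
$$
z_1=x+\omega y, \qquad z_2=x+\omega 'y.
$$
Then $\tau$ and $\eta$ act on $A=\mathbf C[x,y]$ by the substitutions
$x \mapsto x-1$ and $y \mapsto y-1$. As $(x-1)^j-x^j$ has degree exactly
$j-1$ for $j \geq 1$, the operator $\tau -1$ is surjective on $A$ with
kernel $\mathbf C[y]$. Likewise $\eta -1$ is surjective on $\mathbf C[y]$
with kernel $\mathbf C$. By (1.1) and Lemma 1.1, we get
$$
A^U=\mathbf C, \qquad
H^q(U,A) \cong H^q(U/\langle \tau \rangle , \mathbf C[y])=0 \quad (q>0).
$$
Hence, by Lemma 1.1 again, inflation gives an isomorphism
\begin{equation}
H^q(P/U, \mathbf C) \cong H^q(P,A).
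\tag{2.3}
\end{equation}
This proves the last assertion. The group $P/U$ is infinite cyclic,
generated by $\mu ={\rm diag}(\epsilon , \epsilon ^{-1})$, and $\mu$
multiplies the constants by
$$
\epsilon ^{m_1}(\epsilon ')^{m_2}=N(\epsilon )^{m_2}\epsilon ^{m_1-m_2}.
$$
This number is $1$ exactly when $m_1=m_2$ and $N(\epsilon )^{m_1}=1$.
The first assertion now follows from (1.1). \hfill$\square$

\medskip

{\bf 2.2.} Put $k_j=l_j+2$ and $D_j=(\partial /\partial z_j)^{l_j+1}$ for
$j=1$, $2$, and set
$$
A^0=A(l_1, l_2), \quad A^1=A(-k_1, l_2)\oplus A(l_1, -k_2), \quad
A^2=A(-k_1, -k_2).
$$

\proclaim Lemma 2.2. The maps $\alpha (\varphi )=(D_1\varphi , D_2\varphi )$
and $\beta (\psi _1, \psi _2)=D_2\psi _1-D_1\psi _2$ give an exact sequence
of $P$-modules
\begin{equation}
0 \longrightarrow V \longrightarrow A^0 \xrightarrow{\ \alpha \ } A^1
\xrightarrow{\ \beta \ } A^2 \longrightarrow 0.
\tag{2.4}
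\end{equation}
\par
{\bf Proof.} Differentiating (2.1), we see that $\partial /\partial z_1$ is
a $P$-homomorphism from $A(m_1, m_2)$ to $A(m_1-2, m_2)$, and similarly for
$z_2$. As $l_j-2(l_j+1)=-k_j$, the maps $\alpha$ and $\beta$ are
$P$-homomorphisms. We have ${\rm Ker}(\alpha )=V$ by (2.2), and
$\beta \alpha =0$. Each $D_j$ is surjective, hence so is $\beta$.
Finally let $\beta (\psi _1, \psi _2)=0$. Subtracting an element of
${\rm Im}(\alpha )$, we may assume $\psi _1=0$. Then
$\deg _{z_1}\psi _2 \leq l_1$. Integrating $\psi _2$ termwise $l_2+1$ times
in $z_2$, we find $\varphi$ with $\alpha (\varphi )=(0, \psi _2)$.
\hfill$\square$

\medskip

{\bf Proof of the Theorem.} Put $Q=A^0/V$. Since $-k_1<0 \leq l_2$ and
$-k_2<0 \leq l_1$, Lemma 2.1 gives $H^q(P, A^1)=0$ for every $q$. Hence the
exact sequence $0 \to Q \to A^1 \to A^2 \to 0$ yields
$$
H^{q-1}(P,Q) \cong H^{q-2}(P, A^2).
$$
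Since $V$ contains the constants, the last assertion of Lemma 2.1 shows that
$H^q(P,V) \to H^q(P, A^0)$ is surjective for every $q$. Therefore the long
exact sequence of $0 \to V \to A^0 \to Q \to 0$ breaks up into exact
sequences
\begin{equation}
0 \longrightarrow H^{q-2}(P, A^2) \longrightarrow H^q(P,V)
\longrightarrow H^q(P, A^0) \longrightarrow 0.
\tag{2.5}
\end{equation}
We apply Lemma 2.1 to the two outer terms. They vanish unless $l_1=l_2$ and
$N(\epsilon )^{l_1}=1$. In that case the right one has dimension $1$ for
$q=0$, $1$, the left one has dimension $1$ for $q=2$, $3$, and each is $0$
in the other degrees. The Theorem follows. \hfill$\square$

\bigskip

\centerline{\S3. On parabolic cocycles}

\medskip

For completeness we show how the application to $L$-values comes out in our
setting. The statement and the argument are Yoshida's ([Y], \S4.1).
A $2$-cocycle $f$ of $\Gamma$ with values in $V$ is {\it normalized} if
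$f(1, \gamma )=f(\gamma , 1)=0$, and {\it parabolic} if
$f(p\gamma _1, \gamma _2)=pf(\gamma _1, \gamma _2)$ for all $p \in P$. Put
$\sigma =\begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}$.
We assume $l_1 \geq l_2$ and $N(\epsilon )^{l_1}=1$, and call a monomial
$z_1^sz_2^t \in V$ {\it critical} if $l_1-2s=l_2-2t$. To a Hilbert cusp form
$\Omega$ of weight $(k_1, k_2)$, Yoshida attaches a normalized parabolic
cocycle $f$ such that the coefficient of a critical monomial $z_1^sz_2^t$ in
$f(\sigma , \mu )$ is an explicit nonzero multiple of $L(l_1+1-s, \Omega )$
([Y], (2.22), (2.30)).

\proclaim Proposition 3.1. Let $f_1$ and $f_2$ be cohomologous normalized
parabolic $2$-cocycles. Then every critical monomial other than $1$ and
$z_1^{l_1}z_2^{l_2}$ has the same coefficient in $f_1(\sigma , \mu )$ and in
$f_2(\sigma , \mu )$. The two excluded monomials are critical only when
$l_1=l_2$.
\par
{\bf Proof.} Write $f_1-f_2=db$, where
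$db(\gamma _1, \gamma _2)=\gamma _1b(\gamma _2)-b(\gamma _1\gamma _2)+b(\gamma _1)$.
For $p \in P$ we have $db(p, \gamma )=p\, db(1, \gamma )=0$, that is,
\begin{equation}
b(p\gamma )=b(p)+pb(\gamma ).
\tag{3.1}
\end{equation}
Thus $b\vert P$ is a $1$-cocycle. By (2.5), $H^1(P,V) \to H^1(P, A^0)$ is
injective, so by Lemma 2.1 the class of $b\vert P$ in $H^1(P,V)$ is
represented by a cocycle with values in the constants. Subtracting from $b$
a cochain $\gamma \mapsto (\gamma -1)\varphi$ with $\varphi \in V$, which
leaves $db$ unchanged, we may assume that $c=b(\mu )$ is a constant. From
$\sigma \mu =\mu ^{-1}\sigma$ and (3.1), we get
$b(\sigma \mu )=\mu ^{-1}(b(\sigma )-c)$. Hence
$$
db(\sigma , \mu )=(1-\mu ^{-1})b(\sigma )+\mu ^{-1}c+\sigma c.
$$
The element $\mu$ multiplies $z_1^sz_2^t$ by
$\epsilon ^{l_1-2s}(\epsilon ')^{l_2-2t}$, which is $1$ for a critical
monomial. So no critical monomial occurs in the first term. The other two
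terms are multiples of $1$ and of $\sigma \cdot 1=z_1^{l_1}z_2^{l_2}$.
The last assertion is clear from the definition. \hfill$\square$

\bigskip

\centerline{\S4. Totally real fields}

\medskip

Let $F$ now be totally real of degree $n \geq 2$, with real embeddings
$a \mapsto a^{(j)}$. Let $P$ be any subgroup of finite index of the group (1)
and let $U$ be its subgroup of translations. Then $E=P/U$ has finite index in
$\mathcal O_F^{\times}/\{ \pm 1 \}$, so $E \cong \mathbf Z^{n-1}$. For
$m \in \mathbf Z^n$ with $\sum m_j$ even, we define a character of $E$ by
$\chi _m(u)=\prod _j (u^{(j)})^{m_j}$. Take $l=(l_1, \ldots , l_n)$ with
$l_j \geq 0$ and $\sum l_j$ even, and let $V$ be the space of
$\rho _{l_1}\otimes \cdots \otimes \rho _{l_n}$. The method of section 2
gives the following known formula (cf. [Ha], [MSYZ]).

\proclaim Theorem 4.1. If $\chi _l \neq 1$, then $H^q(P,V)=0$ for all $q$.
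If $\chi _l=1$, then $l_1=\cdots =l_n$ and
$$
\dim H^q(P,V)=\binom{n-1}{q}+\binom{n-1}{q-n}.
$$
Here $\binom{n-1}{r}=0$ unless $0 \leq r \leq n-1$.
\par
{\bf Proof.} Define the $P$-module $A(m)=\mathbf C[z_1, \ldots , z_n]$ as in
(2.1). Using coordinates with respect to a basis of the lattice $U$ and
removing them one at a time, we see as in Lemma 2.1 that inflation gives
$H^q(E, \chi _m) \cong H^q(P, A(m))$. If $\chi _m=1$, this is the cohomology
of an $(n-1)$-dimensional torus, of dimension $\binom{n-1}{q}$.
If $\chi _m(g) \neq 1$ for some $g$, it is $0$ by (1.1) and Lemma 1.1 with
$K=\langle g \rangle$. By Dirichlet's unit theorem, the vectors
$(\log \vert u^{(j)}\vert )_j$, $u \in E$, span the hyperplane
$\sum x_j=0$. Hence $\chi _m=1$ implies $m_1=\cdots =m_n$.

For $J \subset \{ 1, \ldots , n \}$, let $l^J$ be obtained from $l$ by
replacing $l_j$ with $-l_j-2$ for $j \in J$, and put
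$A^r=\oplus _{\vert J\vert =r}A(l^J)$. The tensor product over $\mathbf C$
of the $n$ resolutions (2) is an exact sequence
$$
0 \longrightarrow V \longrightarrow A^0 \longrightarrow A^1 \longrightarrow
\cdots \longrightarrow A^n \longrightarrow 0,
$$
whose maps are $P$-homomorphisms as in Lemma 2.2. If $0<\vert J\vert <n$, then
$l^J$ has a negative and a nonnegative entry. So $A^1, \ldots , A^{n-1}$ have
no cohomology in any degree, and $H^{q-1}(P, A^0/V) \cong H^{q-n}(P, A^n)$.
As $V$ contains the constants, we obtain in place of (2.5)
$$
0 \longrightarrow H^{q-n}(P, A^n) \longrightarrow H^q(P,V)
\longrightarrow H^q(P, A^0) \longrightarrow 0.
$$
The character belonging to $A^0$ is $\chi _l$. That belonging to $A^n$ is
$\chi _l^{-1}$, because units have norm $\pm 1$. The formula follows.
\hfill$\square$

\bigskip

\centerline{\S5. A comparison of three proofs}

\medskip

We return to the quadratic case. The difficulty of the Theorem is that two
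systems of coordinates compete. The cohomology of $U$ is naturally computed
in the coordinates $x$, $y$ given by a basis of the lattice, whereas $V$ and
the action of $\mu$ are simple in the coordinates $z_1$, $z_2$.

(1) Yoshida ([Y], \S3) keeps the basis of the lattice. He determines the
kernels of the two difference operators on $V$ and the sum of their images,
constructs a basis of $H^1(U,V)$, and follows it under conjugation by the
unit. For $H^2(U,V)$, he lifts this conjugation to an automorphism of a free
group. The Hochschild--Serre spectral sequence then gives the result.

(2) In Harder's method, the basis is removed by van Est's comparison
theorem, which identifies $H^q(U,V)$ with the cohomology of the Lie algebra
of $U\otimes \mathbf R$, compatibly with the units. The Lie algebra
cohomology is found from Kostant's theorem, or here from the K\"unneth
formula, and a spectral sequence is applied as before. This method has the
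merit of applying to all reductive groups, but the passage between the two
systems of coordinates is left to the comparison theorem.

(3) In section 2, no such passage is needed beyond the equality
$\mathbf C[x,y]=\mathbf C[z_1, z_2]$. The coordinates $x$, $y$ serve only to
find the $U$-invariants and to show that the higher cohomology of $U$ is
zero, and on a zero group there is no action of $\mu$ to be followed. The
only action which we compute is that on the constant polynomials.

\medskip

Although the groups $H^q(U,V)$ were not used, they can be read off
afterwards. Indeed (2.4) resolves $V$ by $P$-modules which are acyclic for
$U$. Their $U$-invariants form a complex
$\mathbf C \to \mathbf C^2 \to \mathbf C$, whose maps are $0$ since $D_1$ and
$D_2$ kill the constants. Thus $H^1(U,V)$ has dimension $2$, and $\mu$ acts
on it with the eigenvalues $\epsilon ^{-k_1}(\epsilon ')^{l_2}$ and
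$\epsilon ^{l_1}(\epsilon ')^{-k_2}$; $H^2(U,V)$ has dimension $1$, and $\mu$
acts on it by $\epsilon ^{-l_1}(\epsilon ')^{-l_2}$. These are Theorems 3.6
and 3.8 of [Y], where the inverse action is used.

\bigskip

\end{document}
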